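\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\wt}{\widetilde}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\inHom}{\underline{Hom}}
\newcommand{\inEnd}{\underline{End}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
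\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[The exceptional locus for the unipotent radical]{The exceptional locus for the unipotent radical of the Mumford-Tate group of a mixed Hodge structure with a fixed associated graded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskandari and Murty proved that the Mumford-Tate group of a very general mixed Hodge structure with a given associated graded has the largest possible unipotent radical, provided the associated graded is semisimple and satisfies an independence condition. We remove both hypotheses and determine the exceptional locus. We find its components, its codimension, the codimension of the finer locus attached to each step of the weight filtration, and its closure in the classical topology. The last of these decides when ``very general'' can be replaced by ``on a dense open set''. We also decide when the largest radical occurs among period matrices with entries in a given finitely generated subgroup of $\CC$, and find the exact order of magnitude of the number of exceptions of bounded height. Finally, we treat families satisfying Griffiths transversality.
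\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the results}

For a rational mixed Hodge structure $M$, let $G(M)$ be its Mumford-Tate group, let $U(M)$ be the kernel of the surjection $G(M)\to G(Gr^WM)$, and put $\fu(M)=Lie\,U(M)$. The group $U(M)$ is unipotent. It is the unipotent radical of $G(M)$ when $Gr^WM$ is polarizable. One calls $\fu(M)$ \emph{large} if it is all of $W_{-1}End(M_\QQ)$.

As in \cite{EM}, fix a triple $\mu=(M_\QQ,W_\cdot,\wt M)$. It consists of a finite-dimensional filtered rational vector space and, for each $n$, a Hodge structure of weight $n$ on $Gr^W_nM_\QQ$; the direct sum of these is $\wt M$. The mixed Hodge structures $M_s$ on $(M_\QQ,W_\cdot)$ with associated graded $\wt M$ are parametrized by the points $s$ of a complex affine space $S=S(\mu)$. We identify complex varieties with their sets of complex points, and put
\begin{align*}
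D(\mu)&=\{s\in S:\ \fu(M_s)\text{ is not large}\},\\
D^p(\mu)&=\{s\in S:\ \fu(M_s)\not\supset Hom(M_\QQ/W_pM_\QQ,W_pM_\QQ)\}\qquad(p\in\ZZ).
\end{align*}
Let $A_1,\dots,A_k$ be the nonzero pure components of $\wt M$, with weights $w_1<\dots<w_k$. We assume $k\geq2$, since otherwise these loci are empty.

The main theorem of Eskandari and Murty \cite[Theorem A]{EM} places $D(\mu)$ inside a countable union of proper subvarieties under two hypotheses: $\wt M$ is semisimple, and no two of the objects $\inHom(A_j,A_i)$, $i<j$, share a nonzero subobject. Their Theorem B is a similar statement for $D^p(\mu)$. They expect the hypotheses to be unnecessary. We confirm this, and describe the two loci precisely. \emph{Except in Theorem \ref{F}, no assumption is made on $\wt M$, not even polarizability.}

Choose a rational splitting of $W_\cdot$, so that $M_\QQ=\bigoplus A_{i,\QQ}$ and $\wt M$ becomes a point $o\in S$. Let $N$ be the group of block upper unitriangular matrices. Then $N(\CC)$ acts transitively on $S$ by moving the Hodge filtration. Put
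\[
V=\bigoplus_{i=1}^{k-1}\inHom(A_{i+1},A_i),
\]
and for $u\in N(\CC)$ let $\bar u\in V_\CC$ consist of the blocks of $u$ just above the diagonal. Let $\cH$ be a set of representatives for the finitely many isomorphism classes of simple quotients of $V$. For $H\in\cH$, a nonzero morphism $f:V\to H$, and $t\in H_\QQ$, set
\[
Z_{f,t}=\{uo:\ u\in N(\CC),\ f(\bar u)\equiv t \bmod F^0H_\CC\}.
\]
For a Hodge structure $X$ with negative weights, put $g(X)=\dim X_\CC/F^0X_\CC$. This is at least $\frac12\dim X$. The codimension of a countable union of closed subvarieties means the smallest codimension of a member. As $\CC$ is uncountable, it depends only on the union.

\begin{mainthm}\label{A}
For every triple $\mu$, the locus $D(\mu)$ is the union of the countably many sets $Z_{f,t}$. Each $Z_{f,t}$ is Zariski closed, is isomorphic to an affine space, and has codimension $g(H)$. These sets are exactly the maximal irreducible closed subvarieties of $S$ lying in $D(\mu)$. In particular, $\fu(M_s)$ is large for very general $s$, and
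\[
\codim D(\mu)=\min_{H\in\cH}g(H).
\]
\end{mainthm}

The locus $D^p(\mu)$ is not governed by consecutive weights alone. It is empty unless $w_1\le p<w_k$.

\begin{mainthm}\label{B}
Let $w_q\leq p<w_{q+1}$. Then $D^p(\mu)$ is a countable union of proper closed subvarieties of $S$, each isomorphic to an affine space, and
\begin{equation}\label{hook}
\codim D^p(\mu)=\min\Big\{g(H)+\sum_{i<l\leq q}g\big(\inHom(A_l,Q)\big)+\sum_{q<l<j}g\big(\inHom(P,A_l)\big)\Big\}.
\end{equation}
The minimum is over all $i\leq q<j$, all quotients $Q$ of $A_i$, all subobjects $P$ of $A_j$, and all simple quotients $H$ of $\inHom(P,Q)$.
\end{mainthm}

The set $D(\mu)$ contains $N(\QQ)o$, so it is always Zariski dense. In the classical topology there is a dichotomy. For $H\in\cH$, let $E_H=End(H)$, a division algebra, and put
\[
m_H=\dim_{E_H}Hom(V,H),\qquad R_H=H_\CC/(F^0H_\CC+H_\RR).
\]
Here $End$ and $Hom$ refer to morphisms of Hodge structures. Write $E_H\otimes\RR=\prod_vE_v$ as a product of simple algebras, decompose the module $R_H=\bigoplus_vR_v$ accordingly, and set
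\[
\epsilon(H)=\sum_v\max\big(0,\ \dim_\RR R_v-(m_H-1)\dim_\RR E_v\big).
\]

\begin{mainthm}\label{C}
The closure of $D(\mu)$ in the classical topology is a real algebraic subset of $S$ of real codimension $\min_{H\in\cH}\epsilon(H)$. Thus $\fu(M_s)$ is large on a dense open set if every $\epsilon(H)$ is positive, and $D(\mu)$ is dense otherwise.
\end{mainthm}

For example, $D(\mu)$ is dense whenever two weights differ by $1$. If $\wt M$ is a sum of Tate structures, then $D(\mu)$ is nowhere dense exactly when every $A_i$ has dimension one and the gaps $w_{i+1}-w_i$ are distinct.

A statement about very general points gives no information on a countable set of period matrices. The next result does. Let $\Omega\subset\CC$ be a finitely generated additive subgroup, such as the ring of integers of a number field. Fix bases of the $A_{i,\QQ}$ and a norm on $\Omega\otimes_\ZZ\RR$. Let $N(\Omega)$ be the set of $u\in N(\CC)$ such that $u-1$ has entries in $\Omega$. The largest norm of these entries is the \emph{height} of $u$. For $H\in\cH$, put
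\[
J(H)=H_\CC/(F^0H_\CC+H_\QQ),\qquad \delta_H=\dim_\QQ\big(\text{image of }H_\QQ\otimes_\ZZ\Omega\text{ in }J(H)\big).
\]
If $\Omega$ spans a number field $K$ over which the Hodge filtration of $\wt M$ is defined, then $\delta_H=[K:\QQ]\,g(H)-\dim H$.

\begin{mainthm}\label{D}
\leavevmode
\begin{itemize}
\item[(a)] There is $u\in N(\Omega)$ with $\fu(M_{uo})$ large if and only if
\begin{equation}\label{cond}
\delta_H\geq\dim_\QQ Hom(V,H)\qquad\text{for all }H\in\cH.
\end{equation}
\item[(b)] Assume \eqref{cond}. Put $\kappa_H=1$ if $m_H\geq2$ and equality holds in \eqref{cond} for $H$, and put $\kappa_H=0$ otherwise. As $T\to\infty$, among the $u\in N(\Omega)$ of height at most $T$, the proportion with $uo\in D(\mu)$ lies between two positive constant multiples of
\[
\sum_{H\in\cH}T^{-\delta_H}(\log T)^{\kappa_H}.
\]
\item[(c)] Let $m=\max_Hm_H$. Condition \eqref{cond} holds for every $\Omega$ of rank at least $2m+1$. For each $m$, it fails for some $\mu$ and some $\Omega$ of rank $2m$.
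\end{itemize}
\end{mainthm}

As pointed out in \cite{EM}, the family over $S$ need not satisfy Griffiths transversality. Call a holomorphic map from a connected complex manifold to $S$ a \emph{variation} if the corresponding family does satisfy it. For $M=M_s$, consider the Lie subalgebras $\fv\subset W_{-1}\inEnd(M)$ that are mixed Hodge substructures and satisfy
\[
\fu(M)\subset\fv,\qquad Gr_F^{-1}\big(W_{-1}\inEnd(M)/\fv\big)=0.
\]
Since $Gr_F^{-1}$ is exact, this collection is closed under intersection. Let $\fv(M)$ be its smallest member.

\begin{mainthm}\label{E}
Every member $M'$ of a variation through $M$ has $\fu(M')\subset\fv(M)$. There is an algebraic variation $\mathbb A^1\to S$ through $M$ along which equality holds outside a countable set. In particular, the following are equivalent:
\begin{itemize}
\item[(i)] every point of $S$ lies on a variation whose very general member has large $\fu$;
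\item[(ii)] $Gr_F^{-1}H\neq0$ for all $H\in\cH$.
\end{itemize}
\end{mainthm}

The variations in Theorem \ref{E} need not be admissible. For admissible variations over a curve, we can say exactly when the exceptional set is finite.

\begin{mainthm}\label{F}
Let $\mathcal M$ be an admissible graded-polarizable variation of rational mixed Hodge structure on a smooth connected complex algebraic curve $X$. Suppose that $Gr^W\mathcal M$ is the constant variation $\wt M$ and that some fiber has large $\fu$. Let $\tau:H_1(X,\QQ)\to V_\QQ$ be obtained from the monodromy by applying $u\mapsto\bar u$. Then all but finitely many fibers have large $\fu$ if and only if $f\tau=0$ for every morphism $f$ from $V$ to $\QQ(1)$ or to $H_1$ of an elliptic curve.
\end{mainthm}

None of these results asserts the existence of an object of geometric origin with a prescribed associated graded and large $\fu$.

\subsection{The method of the proofs}

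The argument of \cite{EM} treats the extensions of $M/W_pM$ by $W_pM$ one at a time, and the hypotheses serve to separate their contributions. Here the whole group is treated at once. After a rational change of splitting, $G(M_s)=\exp(\fh)\rtimes G(\wt M)$ for a Lie subalgebra $\fh$ of $\fn=W_{-1}\inEnd(\wt M)$ which is a Hodge substructure. The point $s$ then lies in an orbit of $\exp(\fh_\CC)$, of codimension $g(\fn/\fh)$. In the graded-polarizable case this description belongs to the theory of mixed Mumford-Tate domains; see Pink \cite[Chapter 1]{Pi}, Klingler \cite{Kl} and Khelifa \cite{Kh}. We prove what we need directly. The use of the Kostant-Rosenlicht theorem to obtain closedness comes from \cite{EM}.

Theorem \ref{A} follows by passing to $V=\fn/[\fn,\fn]$. That largeness can be tested on extensions between consecutive graded pieces is a known principle. Criteria of this kind were given under various hypotheses by Bertrand \cite{Be}, by Eskandari and Murty \cite{EM23}, and by Eskandari \cite{Es1}. A version for arbitrary filtered objects of a neutral Tannakian category in characteristic zero is due to Eskandari \cite{Es2}. Corollary \ref{criterion} is a Hodge-theoretic form of this principle, and no novelty is claimed for it. Our contribution is the determination of the size of the exceptional loci, in the several senses above.

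Theorem \ref{B} cannot be read off from $V$. We degenerate $\fh$ to a sum of subspaces of the blocks, and show that an extremal subalgebra can be cut out by conditions on one row and one column of blocks.

Theorems \ref{C} and \ref{D} become questions on the rank of a matrix over a division algebra. Density of Hodge loci of admissible variations is studied in \cite{Kh}, where it is observed that Zariski density need not imply classical density. The count needed for Theorem \ref{D} is due to Katznelson \cite{Ka93,Ka94} when the division algebra is $\QQ$; for number fields see Gargava, Serban, Viazovska and Viglino \cite{GSVV}. We follow Katznelson's idea of sorting matrices by their kernels. We obtain the order of magnitude, whereas those papers give asymptotic formulas.

Theorem \ref{F} combines Theorem \ref{A} with the work of Hain and Zucker \cite{HZ} and the Zilber-Pink theorem for curves in abelian varieties of Habegger and Pila \cite{HP} and Barroero and Dill \cite{BD}.

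\subsection{Organization of the paper}
Section \ref{s2} describes the loci on which the Mumford-Tate group is bounded by a given group. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in \S\ref{s3}--\S\ref{s6}, in that order. Variations are treated in \S\ref{s7}.

\section{Parametrizing spaces with bounded Mumford-Tate group}\label{s2}

\subsection{Notation and standard facts}

A Hodge structure will mean a finite direct sum of pure rational Hodge structures. The function $g$ is additive in short exact sequences. If $X$ has negative weights, then $F^0\cap\overline{F^0}=0$ in $X_\CC$, so
\begin{equation}\label{inj}
X_\RR\hookrightarrow X_\CC/F^0\qquad\text{and}\qquad \dim X\leq 2g(X).
\end{equation}
The Lie algebra of $N$ is the Hodge structure $\fn=\bigoplus_{i<j}\fn_{ij}$, where $\fn_{ij}=\inHom(A_j,A_i)$. By \cite[\S2.1--2.2]{EM}, the map $u\mapsto uo$ identifies $S$ with $N(\CC)/\exp(F^0\fn)$. We write $F_s$ for the Hodge filtration of $M_s$. Each $\gamma\in N(\QQ)$ is an isomorphism $M_s\to M_{\gamma s}$, so $G(M_{\gamma s})=\gamma G(M_s)\gamma^{-1}$.

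Put $L=G(\wt M)\subset\prod GL(A_{i,\QQ})$. Let $w:\GG_m\to L$ be the cocharacter for which $z$ acts by $z^{w_i}$ on $A_i$. It is central and defined over $\QQ$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The group $G(M_s)$ lies in $N\rtimes L$ and maps onto $L$. A rational subspace of a finite sum of objects $M^{\otimes a}\otimes(M^\vee)^{\otimes b}$ is a mixed Hodge substructure if and only if it is $G(M)$-stable. Both statements are part of the Tannakian description of $G(M)$; see \cite{An}.
\item[(F2)] Deligne's bigrading $M_\CC=\bigoplus I^{a,b}$ splits $W$ and $F$, and $I^{a,b}$ projects isomorphically onto $(Gr^WM)^{a,b}$. It is functorial and compatible with tensor products \cite[\S1.2]{De71}. Hence the grading by $a+b$ defines a cocharacter of $G(M)_\CC$.
\item[(F3)] Over a field $K$ of characteristic zero, an extension of $\GG_m$ by a unipotent group $U$ splits, and any two splittings are conjugate under $U(K)$ \cite{Mo}.
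\end{itemize}

\subsection{Hodge subalgebras}

A \emph{Hodge subalgebra} is a rational Lie subalgebra $\fh\subset\fn$ which is a Hodge substructure, or equivalently is $L$-stable. For such an $\fh$, put
\[
N_\fh=\exp\fh,\qquad G_\fh=N_\fh\rtimes L,\qquad S_\fh=N_\fh(\CC)\,o\cong N_\fh(\CC)/\exp(F^0\fh).
\]
An orbit of a unipotent group on a complex affine variety is closed \cite[Theorem 17.64]{Mi} and is an affine space \cite[Theorem 5]{Ro}. Thus $S_\fh$ is a closed affine space in $S$ of codimension $g(\fn/\fh)$. By \eqref{inj}, this is positive if $\fh\neq\fn$.

\begin{prop}\label{orbits}
Let $\fh$ be a Hodge subalgebra and $s\in S$.
\begin{itemize}
\item[(a)] We have $s\in S_\fh$ if and only if $G(M_s)\subset G_\fh$.
\item[(b)] If $s\in S_\fh$, there are a Hodge subalgebra $\fk\subset\fh$ and $\gamma\in N_\fh(\QQ)$ with $G(M_s)=\gamma G_\fk\gamma^{-1}$. In particular, $\fu(M_s)=\Ad(\gamma)\fk$ and $s\in\gamma S_\fk$.
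\end{itemize}
\end{prop}

\begin{proof}
(a) Let $s=uo$ with $u\in N_\fh(\CC)$. By Chevalley's theorem, $G_\fh$ is the stabilizer in $GL(M_\QQ)$ of a rational line $\ell$ in a tensor construction $\mathcal T(M_\QQ)$ as in (F1). Being $L$-stable, $\ell$ is a Hodge substructure of $\mathcal T(\wt M)$, say of type $(a,a)$. Since $u$ preserves $\ell_\CC$ and carries $F_o$ to $F_s$, we have $\ell\subset W_{2a}\cap F_s^a$. So $\ell$ is the image of a morphism $\QQ(-a)\to\mathcal T(M_s)$, and $G(M_s)$ stabilizes it.

Conversely, suppose $G(M_s)\subset G_\fh$. The cocharacter in (F2) is a lift of $w$ to $G_{\fh,\CC}$. Applying (F3) to $G_\fh\times_L\GG_m$, we can write it as $uwu^{-1}$ with $u\in N_\fh(\CC)$. Then $u$ maps $A_{i,\CC}$ onto $\bigoplus_{a+b=w_i}I^{a,b}$. As $u$ induces the identity on the associated graded, it maps $\wt M^{a,b}$ onto $I^{a,b}$. Hence $uF_o=F_s$.

(b) By (F1) and (F3), $w$ lifts to a rational cocharacter of $G(M_s)\subset G_\fh$, and this lift equals $\gamma w\gamma^{-1}$ for some $\gamma\in N_\fh(\QQ)$. The group $G=\gamma^{-1}G(M_s)\gamma$ lies in $G_\fh$ and contains the image of $w$. Given $l\in L(\CC)$, choose $u\in N(\CC)$ with $ul\in G(\CC)$. The weights of $\fn$ are negative, so
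\[
l=\lim_{z\to\infty}w(z)\,ul\,w(z)^{-1}\in G(\CC).
\]
Thus $L\subset G$, and $G=G_\fk$ for the $L$-stable subalgebra $\fk=Lie(G\cap N)$. Finally, $\gamma^{-1}s\in S_\fk$ by (a).
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

\subsection{The exceptional locus in $S_\fh$}

We work with an arbitrary Hodge subalgebra $\fh$, as this is needed in \S\ref{s7}. By a \emph{character} of $\fh$ we mean a nonzero morphism $f:\fh\to H$ to a simple Hodge structure which vanishes on $[\fh,\fh]$. Its kernel is a Hodge subalgebra and an ideal of $\fh$. The map $\exp x\mapsto f(x)$ is a surjective homomorphism $N_\fh(\CC)\to H_\CC$, and it takes $\exp(F^0\fh)$ onto $F^0H_\CC$. It therefore induces an equivariant morphism
\[
\pi_f:S_\fh\longrightarrow H_\CC/F^0,\qquad \exp(x)o\mapsto f(x),
\]
whose fiber over $0$ is $S_{\ker f}$. For $t\in H_\QQ$, choose $x\in\fh$ with $f(x)=t$ and put $\gamma=\exp x\in N_\fh(\QQ)$. Then
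\begin{equation}\label{fiber}
\pi_f^{-1}(t)=\gamma S_{\ker f}.
\end{equation}
This is a closed affine space of codimension $g(H)>0$ in $S_\fh$. There are only countably many such sets.

\begin{prop}\label{drop}
For $s\in\pi_f^{-1}(t)$ we have $\fu(M_s)\subset\ker f$. The set of $s\in S_\fh$ with $\fu(M_s)\neq\fh$ is the union of the sets \eqref{fiber}.
\end{prop}

\begin{proof}
On $\gamma S_{\ker f}$, Proposition \ref{orbits}(a) gives $\fu(M_s)\subset\Ad(\gamma)\ker f=\ker f$. Conversely, suppose $\fu(M_s)\neq\fh$, and take $\fk\subsetneq\fh$ and $\gamma$ as in Proposition \ref{orbits}(b). Since $\fh$ is nilpotent, $\fk+[\fh,\fh]$ is a proper Hodge substructure of $\fh$. The quotient by it has a simple quotient, so some character $f$ vanishes on $\fk$. Then $s\in\gamma S_\fk\subset\gamma S_{\ker f}$.
\end{proof}

\begin{cor}
The Mumford-Tate groups that occur on $S$ are exactly the groups $\gamma G_\fh\gamma^{-1}$, with $\fh$ a Hodge subalgebra and $\gamma\in N(\QQ)$.
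\end{cor}

\begin{proof}
No others occur, by Proposition \ref{orbits}(b). By Proposition \ref{drop}, the group $\gamma G_\fh\gamma^{-1}$ occurs at a very general point of $\gamma S_\fh$.
\end{proof}

\subsection{Finishing the proof}

Take $\fh=\fn$. Then $[\fn,\fn]=\bigoplus_{j-i\geq2}\fn_{ij}$, so characters of $\fn$ are the same as nonzero morphisms from $V$ to simple objects. The image of $\log u$ in $V_\CC$ is $\bar u$, so $\pi_f^{-1}(t)=Z_{f,t}$. Proposition \ref{drop} and \eqref{fiber} now give everything in Theorem \ref{A} except maximality.

An irreducible complex variety is not a countable union of proper closed subsets. Hence an irreducible closed subvariety contained in $D(\mu)$ lies in some $Z_{f,t}$. Suppose $Z_{f,t}\subset Z_{f',t'}$. Then $\pi_{f'}$ is constant on $\gamma S_{\ker f}$, so the rational subspace $f'(\ker f)$ lies in $F^0$. By \eqref{inj} it is zero. Since $\ker f$ is a maximal subobject, $\ker f=\ker f'$. The two irreducible varieties thus have the same dimension, and are equal. This proves Theorem \ref{A}.

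We record the form in which it will be used. For $H\in\cH$, choose a basis $f_1,\dots,f_{m_H}$ of the left $E_H$-space $Hom(V,H)$. The morphism
\begin{equation}\label{onto}
(f_1,\dots,f_{m_H}):V\longrightarrow H^{m_H}
\end{equation}
is surjective. Otherwise a nonzero morphism $H^{m_H}\to H$ would kill its image, giving a relation among the $f_i$.

\begin{cor}\label{criterion}
Let $D_H$ be the set of $s\in S$ for which the classes of $\pi_{f_1}(s),\dots,\pi_{f_{m_H}}(s)$ in $J(H)$ are linearly dependent over $E_H$. Then $D(\mu)=\bigcup_{H\in\cH}D_H$.
\end{cor}

\begin{proof}
If $f=\sum a_if_i$, then $\pi_f=\sum a_i\pi_{f_i}$. So $D_H$ is the union of the $Z_{f,t}$ with $f:V\to H$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

\subsection{Setup and reduction to block subalgebras}

For $1\leq a<k$, put $\fa_a=\bigoplus_{i\leq a<j}\fn_{ij}$. This is an abelian ideal of $\fn$, and $\fa_q$ is the space $Hom(M_\QQ/W_pM_\QQ,W_pM_\QQ)$. Since $\fa_q$ is $N$-stable, Proposition \ref{orbits} gives
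\[
D^p(\mu)=\bigcup_{\fh\not\supset\fa_q}\ \bigcup_{\gamma\in N(\QQ)}\gamma S_\fh .
\]
This proves the first assertion of Theorem \ref{B}. It remains to minimize $g(\fn/\fh)$ over the Hodge subalgebras not containing $\fa_q$. Call a Hodge subalgebra $\fh$ a \emph{block subalgebra} if it is the sum of the $\fh_{ij}=\fh\cap\fn_{ij}$.

\begin{lemma}
The minimum is attained by a block subalgebra.
\end{lemma}

\begin{proof}
Let $\pr_a$ be the projection of $\fn$ onto $\fa_a$ along the other blocks. These projections commute and are morphisms of Hodge structures. Moreover, $1-\pr_a$ is a homomorphism of Lie algebras. Set
\[
\sigma_a\fh=(1-\pr_a)\fh\ \oplus\ (\fh\cap\fa_a).
\]
Since $\fa_a$ is abelian, $[(1-\pr_a)x,y]=[x,y]$ for $y\in\fa_a$. So $\sigma_a\fh$ is a Hodge subalgebra. It is stable under $\pr_a$, and it meets $\fa_a$ in $\fh\cap\fa_a$. The exact sequence
\[
0\longrightarrow\fh\cap\fa_a\longrightarrow\fh\longrightarrow(1-\pr_a)\fh\longrightarrow0
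\]
shows that $g(\sigma_a\fh)=g(\fh)$. If $\fh$ is stable under $\pr_b$, then $\pr_b$ acts on this sequence. In that case $\sigma_a\fh$ is also stable under $\pr_b$, and $\dim(\sigma_a\fh\cap\fa_b)=\dim(\fh\cap\fa_b)$.

Given $\fh\not\supset\fa_q$, apply $\sigma_q$ first and then each of the other $\sigma_a$. The result has the same value of $g$, does not contain $\fa_q$, and is stable under every $\pr_a$. The joint eigenspaces of the $\pr_a$ are the $\fn_{ij}$, so it is a block subalgebra.
\end{proof}

\subsection{The lower bound}

Let $\fh\not\supset\fa_q$ be a block subalgebra. Choose $i\leq q<j$ with $\fh_{ij}\neq\fn_{ij}$ and $j-i$ minimal. Let $I\subset A_i$ be the sum of the images of all elements of the $\fh_{il}$ with $i<l\leq q$. Let $P\subset A_j$ be the intersection of the kernels of all elements of the $\fh_{lj}$ with $q<l<j$. (For an empty range of $l$, this means $I=0$ or $P=A_j$.) Both are Hodge substructures, being $L$-stable. Put $Q=A_i/I$.

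For $i<l\leq q$, minimality gives $\fh_{lj}=\fn_{lj}$. So $\fh_{ij}$ contains $[x,y]=xy$ for all $x\in\fh_{il}$ and all $y\in\fn_{lj}$. As $l$ varies, these products span $\inHom(A_j,I)$. In the same way, $\fh_{il}=\fn_{il}$ for $q<l<j$, and $\fh_{ij}$ contains $\inHom(A_j/P,A_i)$. The sum of these two subspaces is the kernel of the surjection $\fn_{ij}\to\inHom(P,Q)$. Hence $\fn_{ij}/\fh_{ij}$ is a nonzero quotient of $\inHom(P,Q)$. Let $H$ be a simple quotient of it.

We now have surjections
\begin{align*}
\fn_{ij}/\fh_{ij}&\longrightarrow H,\\
\fn_{il}/\fh_{il}&\longrightarrow\inHom(A_l,Q)&&(i<l\leq q),\\
\fn_{lj}/\fh_{lj}&\longrightarrow\inHom(P,A_l)&&(q<l<j).
\end{align*}
They involve distinct blocks. So $g(\fn/\fh)$ is at least the right side of \eqref{hook}.

\subsection{A construction}

Conversely, let $i$, $j$, $P$, $Q=A_i/I$ and $H$ be as in Theorem \ref{B}. Define
\begin{align*}
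\fh_{ij}&=\ker\big(\fn_{ij}\to\inHom(P,Q)\to H\big),\\
\fh_{il}&=\inHom(A_l,I)&&(i<l\leq q),\\
\fh_{lj}&=\inHom(A_j/P,A_l)&&(q<l<j),
\end{align*}
and $\fh_{ab}=\fn_{ab}$ for all other blocks. Let $x\in\fh_{ab}$ and $y\in\fh_{bc}$. To see that $xy\in\fh_{ac}$, only three cases need checking.
\begin{itemize}
\item If $a=i$ and $c\leq q$, then $b\leq q$. So $x$, and hence $xy$, has image in $I$.
\item If $c=j$ and $a>q$, then $b>q$. So $y$, and hence $xy$, kills $P$.
\item If $(a,c)=(i,j)$, then $x$ has image in $I$ when $b\leq q$, and $y$ kills $P$ when $b>q$. Either way, $xy$ maps to zero in $\inHom(P,Q)$.
\end{itemize}
Thus $\fh=\bigoplus\fh_{ab}$ is a Hodge subalgebra. It does not contain $\fa_q$, and $g(\fn/\fh)$ is the expression in braces in \eqref{hook}. This proves Theorem \ref{B}.

\begin{rem}
The sums in \eqref{hook} do affect the minimum. Let $(X,Y)$ be a very general pair of principally polarized abelian varieties of dimension $d\geq2$. Take $A_1=H_1(Y)(1)$, $A_2=H_1(X)$, $A_3=\QQ(0)$ and $p=-3$. The blocks $\fn_{12}$, $\fn_{13}$, $\fn_{23}$ are simple, and $g$ takes the values $3d^2$, $2d$, $d$ on them. So $\codim D(\mu)=d$, while $\codim D^p(\mu)=\min(3d^2,\,2d+d)=3d$.
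\end{rem}

\section{Proof of Theorem \ref{C}}\label{s5}

\subsection{Reduction to real extension classes}

By Corollary \ref{criterion}, it suffices to show that the closure of $D_H$ is real algebraic of codimension $\epsilon(H)$. Fix $H$, and write $E,m,R$ for $E_H,m_H,R_H$. The maps $\pi_{f_i}$ induce a real polynomial map $\rho:S\to R^m$. By \eqref{onto}, it is an equivariant map between homogeneous spaces of $N(\CC)$. So it is a surjective submersion, and the same holds for each $\pi_f$ with $f\neq0$. These maps are therefore open, and taking preimages under them commutes with taking closures.

For $0\neq f=\sum a_if_i$, the closure of $\pi_f^{-1}(H_\QQ)$ is thus
\[
\pi_f^{-1}(H_\RR)=\rho^{-1}\Big\{x\in R^m:\ \sum a_ix_i=0\Big\}.
\]
It follows that $\overline{D_H}=\rho^{-1}(\overline Y)$, where $Y$ is the set of tuples in $R^m$ that are linearly dependent over $E$.

\subsection{A rank condition}

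Every nonzero row vector over $E$ is the last row of an invertible matrix. Hence $Y=GL_m(E)\cdot(R^{m-1}\times0)$. As $GL_m(E)$ is dense in $GL_m(E\otimes\RR)$, the set $Y$ is dense in
\[
Y'=\prod_vGL_m(E_v)\cdot(R_v^{m-1}\times0).
\]
Fix $v$. Write $E_v=\mathrm{Mat}_n(\Delta)$ and $R_v=\mathrm{Mat}_{n\times r}(\Delta)$, with $\Delta$ a real division algebra. Then $GL_m(E_v)=GL_{mn}(\Delta)$ acts on $R_v^m=\mathrm{Mat}_{mn\times r}(\Delta)$ by row operations. The factor of $Y'$ at $v$ is therefore the set of matrices of rank at most $(m-1)n$. This is a closed real algebraic set of codimension
\[
\dim_\RR\Delta\cdot n\cdot\max\big(0,\,r-(m-1)n\big)=\max\big(0,\ \dim_\RR R_v-(m-1)\dim_\RR E_v\big).
\]
So $\overline Y=Y'$ is real algebraic of codimension $\epsilon(H)$, and so is its preimage under $\rho$. This proves Theorem \ref{C}.

\section{Proof of Theorem \ref{D}}\label{s6}

\subsection{A counting lemma}

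We use two facts from the geometry of numbers; see \cite{Ca,Sc}. First, a Euclidean lattice with successive minima $\lambda_1,\dots,\lambda_d$ has covolume $\asymp\prod\lambda_i$, and has $\asymp\prod(1+T/\lambda_i)$ points of norm at most $T$. The constants depend only on $d$. Second, a primitive sublattice of $\ZZ^n$ and its orthogonal complement in $\ZZ^n$ have the same covolume.

\begin{lemma}\label{count}
Let $E$ be a division algebra of dimension $e$ over $\QQ$, and let $r\geq m\geq1$. Fix a lattice in $\mathrm{Mat}_{m\times r}(E)$ and a norm on its real span. As $T\to\infty$, the number of lattice points of norm at most $T$ whose rows are left linearly dependent over $E$ is
\[
\asymp T^{er(m-1)}(\log T)^\kappa,
\]
where $\kappa=1$ if $r=m\geq2$ and $\kappa=0$ otherwise.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\geq2$. Dependence is invariant under rational scaling, so the choice of lattice and norm does not matter. Take matrices over an order $\cO\cong\ZZ^e$ of $E$. Give $\cO^m\cong\ZZ^{em}$ the Euclidean norm, and measure a matrix by the largest norm of a column. Implied constants depend only on $\cO$, $m$ and $r$.

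\emph{Step 1: counting lines.} For a left $E$-line $\ell\subset E^m$, let $\eta=\eta(\ell)\geq1$ be the least norm of a nonzero vector in $\ell\cap\cO^m$. Multiplying a shortest vector by a basis of $\cO$ shows that all $e$ successive minima of $\ell\cap\cO^m$ are $\asymp\eta$. Now count the nonzero vectors of $\cO^m$ of norm at most $T$ line by line. For $T\geq1$ this gives $T^{em}\asymp\sum_{\eta(\ell)\leq T}(T/\eta)^e$, that is,
\[
\Sigma(T):=\sum_{\eta(\ell)\leq T}\eta^{-e}\asymp T^{e(m-1)}.
\]
By partial summation, for $T\geq2$,
\begin{equation}\label{sum}
\sum_{\eta(\ell)\leq T}\eta^{-er}=\frac{\Sigma(T)}{T^{e(r-1)}}+e(r-1)\int_1^T\frac{\Sigma(z)\,dz}{z^{e(r-1)+1}}\asymp(\log T)^\kappa .
\end{equation}

\emph{Step 2: the lattice of columns.} For $\ell=Ea$, let
\[
\Lambda_\ell=\Big\{y\in\cO^m:\ \sum a_iy_i=0\Big\}.
\]
It has rank $d=e(m-1)$, and it spans a right $E$-space of dimension $m-1$. This space is the orthogonal complement of $\ell$ for the nondegenerate rational form $\mathrm{Tr}_{E/\QQ}(\sum a_iy_i)$. That form differs from the standard scalar product by a fixed rational automorphism. Such an automorphism changes the covolume of the integer points of a rational subspace by a bounded factor. Hence $\Lambda_\ell$ has covolume $\asymp\eta^e$.

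A matrix has left kernel exactly $\ell$ if and only if its columns lie in $\Lambda_\ell$ and span $\Lambda_\ell\otimes\QQ$ as a right $E$-space.

\emph{Step 3: the upper bound.} Suppose some matrix of norm at most $T$ has left kernel $\ell$. Multiplying its columns on the right by a basis of $\cO$ shows that all successive minima of $\Lambda_\ell$ are $\ll T$. So $\eta\ll T^{m-1}$, and $\Lambda_\ell$ has $\ll T^d\eta^{-e}$ points of norm at most $T$. By \eqref{sum}, the number of matrices of rank $m-1$ and norm at most $T$ is
\[
\ll T^{dr}\sum_{\eta(\ell)\ll T^{m-1}}\eta^{-er}\ll T^{er(m-1)}(\log T)^\kappa.
\]
A matrix of smaller rank has a minimal dependent set of $m'<m$ rows, and these form a matrix of rank $m'-1$. Since $m'<r$, the bound just proved (trivial if $m'=1$) leaves $\ll T^{er(m'-1)}$ choices for those rows. There are $\ll T^{er(m-m')}$ choices for the other rows. So these matrices contribute $\ll T^{er(m-1)}$.

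\emph{Step 4: the lower bound.} Let $\eta(\ell)\leq T^{1/(2e)}$. The successive minima of $\Lambda_\ell$ are at least $1$ and their product is $\ll T^{1/2}$, so each is $\ll T^{1/2}$. Thus $\Lambda_\ell$ has $\gg T^d\eta^{-e}\geq T^{d-1/2}$ points of norm at most $T$. A rational subspace of dimension less than $d$ projects injectively to some set of $d-1$ coordinates, so it contains only $O(T^{d-1})$ of these points.

Choose the first $m-1$ columns in turn, each outside the right $E$-span of the earlier ones, and choose the remaining columns freely. For large $T$ this gives $\gg T^{dr}\eta^{-er}$ matrices with left kernel $\ell$. Summing over $\ell$ and using \eqref{sum} gives the lower bound.
\end{proof}

\subsection{Finishing the proof}

Fix $H\in\cH$, and put $E=E_H$ and $e=\dim_\QQ E$. The image $J_\Omega(H)$ of $H_\QQ\otimes\Omega$ in $J(H)$ is a left $E$-subspace. If $r$ is its dimension over $E$, then
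\[
\delta_H=er,\qquad \dim_\QQ Hom(V,H)=em_H.
\]
The matrices $u-1$ with $u\in N(\Omega)$ form a free abelian group $\Gamma$ of finite rank. The classes of the $f_i(\bar u)$ define a homomorphism
\[
\Phi:\Gamma\longrightarrow J_\Omega(H)^{m_H}\cong\mathrm{Mat}_{m_H\times r}(E),
\]
whose image is a lattice by \eqref{onto}. We have $uo\in D_H$ exactly when the rows of $\Phi(u-1)$ are dependent.

If $r<m_H$, this holds for every $u$. So \eqref{cond} is necessary in (a). If $r\geq m_H$, write $\Gamma\cong\ker\Phi\oplus\Phi(\Gamma)$ and apply Lemma \ref{count} to the second summand. By equivalence of norms, the proportion of $u$ of height at most $T$ with $uo\in D_H$ is
\[
\asymp T^{er(m_H-1)-erm_H}(\log T)^{\kappa_H}=T^{-\delta_H}(\log T)^{\kappa_H}.
\]
Since $\cH$ is finite, (b) follows from Corollary \ref{criterion}. Under \eqref{cond} the proportion tends to zero, which completes the proof of (a).

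For (c), let $\Omega$ have rank $n$. Choose vectors in $H_\QQ$ that form a $\CC$-basis of $H_\CC/F^0$. Their products with a basis of $\Omega$ are linearly independent over $\QQ$ in $H_\CC/F^0$. Hence
\begin{equation}\label{delta}
\delta_H\geq n\,g(H)-\dim H.
\end{equation}
If $\Omega$ spans a number field $K$ over which $F^0H_\CC$ is defined, then $J_\Omega(H)=H_K/(F^0H_K+H_\QQ)$, and \eqref{delta} is an equality by \eqref{inj}.

Suppose $n\geq2m_H+1$. As $H_\QQ$ is a nonzero $E$-space, $e\leq\dim H$. So \eqref{inj} and \eqref{delta} give
\[
er\geq(m_H-\tfrac12)\dim H>(m_H-1)e.
\]
Thus $r\geq m_H$, as required. For sharpness, let $H$ be the first homology of an elliptic curve with complex multiplication, and take $\wt M=H\oplus\QQ(0)^m$. Let $\Omega$ be the ring of integers of a number field of degree $2m$ containing the CM field. Then $m_H=m$ and $\delta_H=2m-2<2m=\dim_\QQ Hom(V,H)$. This proves Theorem \ref{D}.

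\begin{rem}
One matrix can serve for all $\wt M$ with given dimensions. Suppose the entries of $\bar u$ are real and, together with $1$, linearly independent over $\QQ$. Square roots of distinct primes will do. If $f(\bar u)\in H_\QQ+F^0$, then $f(\bar u)\in H_\QQ$ by \eqref{inj}, and this forces $f=0$. So $\fu(M_{uo})$ is large, whatever the Hodge structures on the $A_i$.
\end{rem}

\section{Proofs of Theorems \ref{E} and \ref{F}}\label{s7}

\subsection{Proof of Theorem \ref{E}}

The tangent space of $S$ at $s'$ is $\fn_\CC/F^0_{s'}\fn$. A map to $S$ satisfies Griffiths transversality exactly when it is tangent to the holomorphic subbundle $\mathcal B$ with fibers $F^{-1}_{s'}\fn/F^0_{s'}\fn$.

Let $M=M_s$. After translating by an element of $N(\QQ)$, Proposition \ref{orbits} lets us assume that $\fu=\fu(M)$ is a Hodge subalgebra, that $G(M)=G_\fu$, and that $s\in S_\fu$. A rational Lie subalgebra $\fh\supset\fu$ of $\fn$ is stable under $N_\fu$. By (F1), it is a subobject of $W_{-1}\inEnd(M)$ if and only if it is a Hodge subalgebra. For such an $\fh$, the condition
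\begin{equation}\label{tangent}
F^{-1}_{s'}\fn\subset\fh_\CC+F^0_{s'}\fn
\end{equation}
is invariant under $N_\fh(\CC)$, so it does not depend on $s'\in S_\fh$. Comparing $s'=s$ with $s'=o$, we see that $\fv=\fv(M)$ is the smallest Hodge subalgebra containing $\fu$ with $Gr_F^{-1}(\fn/\fv)=0$.

By \eqref{tangent}, $\mathcal B$ is tangent to the closed submanifold $S_\fv$ at every point of it. A smooth path $c$ tangent to $\mathcal B$ locally solves an equation $c'(z)=\sum a_i(z)X_i(c(z))$, where the $X_i$ form a frame of $\mathcal B$. By uniqueness of solutions, such a path stays in $S_\fv$ if it starts there. So every variation through $s$ has image in $S_\fv$, and the first assertion follows from Proposition \ref{orbits}(a).

Next let $\xi_1,\dots,\xi_d$ be a basis of $F_s^{-1}\fv$, and solve
\[
u(z)^{-1}u'(z)=\sum_{j=1}^d jz^{j-1}\xi_j,\qquad u(0)=1.
\]
The solution takes values in $N_\fv(\CC)$. It is polynomial, because its expansion in iterated integrals terminates. The derivative of $c(z)=u(z)s$ is represented by an element of $\Ad(u(z))F_s^{-1}\fn=F^{-1}_{c(z)}\fn$. So $c$ is an algebraic variation through $s$. For a character $f:\fv\to H$,
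\[
\pi_f(c(z))=\pi_f(s)+\sum_j z^jf(\xi_j).
\]
Since $f$ is invariant under $\Ad N_\fv$ and $s\in S_\fv$, the $f(\xi_j)$ span $F^{-1}H_\CC$.

Suppose $c$ lay in $\pi_f^{-1}(t)$ for some $t\in H_\QQ$. Then $F^{-1}H_\CC=F^0H_\CC$, so $Gr_F^{-1}(\fn/\ker f)=0$. Also $\fu\subset\ker f$ by Proposition \ref{drop}. This contradicts the minimality of $\fv$. Hence each $\pi_f^{-1}(t)$ has finite preimage under $c$. By Proposition \ref{drop}, $\fu(M_{c(z)})=\fv$ for all but countably many $z$.

Finally, if $\fv\neq\fn$, then $\fn/\fv$ has a quotient $H\in\cH$, and $Gr_F^{-1}H=0$. So (ii) implies (i). Conversely, if $f:\fn\to H$ is a character with $Gr_F^{-1}H=0$, then $\fv(\wt M)\subset\ker f$, and (i) fails at $o$. This proves Theorem \ref{E}.

\subsection{Proof of Theorem \ref{F}}

We use three known results.
\begin{itemize}
\item[(R1)] Let $H$ be a polarizable Hodge structure of negative weight. The monodromy of an admissible extension of $\QQ(0)$ by the constant variation $H$ on $X$ is a morphism of mixed Hodge structures $H_1(X,\QQ)\to H$. If it vanishes, the extension is constant. This is the two-step case of \cite[Theorem 1.6]{HZ}.
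\item[(R2)] The functor $H_1(-,\ZZ)$ from complex semiabelian varieties to integral mixed Hodge structures is fully faithful \cite[10.1.3]{De74}.
\item[(R3)] An irreducible curve in a complex abelian variety which lies in no proper algebraic subgroup meets the union of all algebraic subgroups of codimension at least $2$ in a finite set \cite[Theorem 1.1]{BD}.
\end{itemize}

Fix $H\in\cH$ and put $m=m_H$. The monodromy of $\mathcal M$ lies in $N(\QQ)$, so each $\pi_{f_i}$ gives a well-defined function $\nu_i:X\to J(H)$. The extensions between consecutive graded pieces of $\mathcal M$ combine into an admissible extension of $\QQ(0)$ by $V$. Up to sign, $\nu_i$ is the normal function of its pushforward along $f_i$, and the monodromy of that pushforward is $f_i\tau$. By Corollary \ref{criterion}, the fibers whose $\fu$ is not large lie over the union of the finitely many sets
\[
X_H=\{x\in X:\ \nu_1(x),\dots,\nu_m(x)\text{ are dependent over }E_H\}.
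\]
By hypothesis, $X_H\neq X$. If every $f_i\tau$ vanishes, the $\nu_i$ are constant by (R1), and so $X_H$ is empty.

Suppose some $f_i\tau$ is nonzero. Then $H$ is a simple quotient of $H_1(X,\QQ)$. Hence $H=H_1(C,\QQ)$, where $C$ is $\GG_m$ or a simple abelian variety. We have $J(H)=C(\CC)\otimes\QQ$ and $E_H=End(C)\otimes\QQ$.

Apply (R2) to $C$ and the generalized Albanese variety of $X$. After multiplying the $f_i$ by a positive integer, we obtain morphisms $\phi_i:X\to C$ whose normal functions have the same monodromy as the $\nu_i$. By (R1) the differences are constant. As $C(\CC)$ is divisible, we may translate $\phi_i$ so that it induces $\nu_i$. The morphism $\phi=(\phi_i):X\to C^m$ is nonconstant, so it has finite fibers. A point $x$ lies in $X_H$ if and only if some nonzero homomorphism $C^m\to C$ kills $\phi(x)$.

If $\dim C=1$, a nonconstant $\phi_i$ has cofinite image and so takes infinitely many torsion values. Thus $X_H$ is infinite.

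If $\dim C\geq2$, the kernel of a nonzero homomorphism $C^m\to C$ has codimension at least $2$. Every proper algebraic subgroup of $C^m$ lies in such a kernel. Since $X_H\neq X$, the closure of $\phi(X)$ lies in no proper algebraic subgroup. By (R3), $X_H$ is finite.

So $X_H$ is infinite exactly when $H$ is $\QQ(1)$ or $H_1$ of an elliptic curve and some $f_i\tau$ is nonzero. This proves Theorem \ref{F}.

\begin{thebibliography}{GSVV}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[BD]{BD} F. Barroero and G. A. Dill, \emph{On the Zilber-Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); arXiv:1909.01271.

\bibitem[Be]{Be} D. Bertrand, \emph{Unipotent radicals of differential Galois groups}, Math. Ann. 321 (2001).

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

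\bibitem[De71]{De71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[De74]{De74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Es1]{Es1} P. Eskandari, \emph{On blended extensions in filtered Tannakian categories and motives with maximal unipotent radicals}, preprint.

\bibitem[Es2]{Es2} P. Eskandari, \emph{Depth one part of Tannakian groups of filtrations}, preprint.

\bibitem[EM]{EM} P. Eskandari and V. K. Murty, \emph{The unipotent radical of the Mumford-Tate group of a very general mixed Hodge structure with a fixed associated graded}, arXiv:2201.05713.

\bibitem[EM23]{EM23} P. Eskandari and V. K. Murty, \emph{On unipotent radicals of motivic Galois groups}, Algebra Number Theory 17 (2023).

\bibitem[GSVV]{GSVV} N. Gargava, V. Serban, M. Viazovska and I. Viglino, \emph{Integral matrices of fixed rank over number fields}, arXiv:2510.11673.

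\bibitem[HP]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[HZ]{HZ} R. Hain and S. Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. 88 (1987).

\bibitem[Ka93]{Ka93} Y. R. Katznelson, \emph{Singular matrices and a uniform bound for congruence groups of $SL_n(\ZZ)$}, Duke Math. J. 69 (1993).

\bibitem[Ka94]{Ka94} Y. R. Katznelson, \emph{Integral matrices of fixed rank}, Proc. Amer. Math. Soc. 120 (1994).

\bibitem[Kh]{Kh} N. Khelifa, \emph{On the distribution of mixed Hodge loci}, arXiv:2603.20272.

\bibitem[Kl]{Kl} B. Klingler, \emph{Hodge loci and atypical intersections: conjectures}, arXiv:1711.09387.

\bibitem[Mi]{Mi} J. S. Milne, \emph{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

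\bibitem[Pi]{Pi} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. 61 (1963).

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968).

\end{thebibliography}

\end{document}
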